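# Decay Rate and Long-lived Vibrations of Non-topological Solitons Near the Conformal Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all normalizable excitations of the solitons of the relativistic two-dimensional $|\phi|^6$ theory, whose non-relativistic limit is conformal. At every frequency, the only non-zero eigenvalues are a single growing and decaying pair. The growth rate near the conformal point is obtained in closed form through next-to-leading order. We then show that the soliton has two quasinormal vibrations whose lifetimes diverge exponentially as conformal symmetry is restored. Their widths vanish to all orders of the non-relativistic expansion, and we derive them together with the exact prefactor. The width formula and the absence of bound states in the continuum hold for every power of the self-interaction.

## Introduction

A weakly broken symmetry produces long time scales. A simple example is the Bose gas on a line with three-body attraction. Its mean-field theory is invariant under the Schrödinger group [1], and relativistic corrections break this invariance. Galushkina, Kim, Nugaev and Shnir [2] studied the solitons of this model and later their planar analogues [3]. In the conformal theory their numerical scan found only zero modes. In the relativistic theory they found a decay mode and fitted its rate by $C(m-\omega)^{1.506}$. They concluded that decay and vibrational modes disappear when the symmetry is restored.

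The non-relativistic statement is known rigorously. Weinstein [4] described the zero modes, and Perelman [5] excluded other eigenvalues (see also [6,7]). More recently, Z. Li [8] characterized the conformal spectrum in up to ten space dimensions. Embedded eigenvalues were excluded for general one-dimensional ground states in [9] and for power non-linearities in all dimensions in [10]. These results concern the Schrödinger equation.

The relativistic problem is quadratic in the frequency and has an antiparticle channel. Q-balls can therefore carry modes with one bound and one radiating component [11]. Evslin *et al.* [12] identified such counter-rotating modes of small Q-balls, at leading order in the amplitude, with Pöschl–Teller bound states that mix with the continuum. No finite order of the amplitude expansion can decide whether these modes decay. We are not aware of a previous derivation of their widths.

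In this paper we first determine the whole point spectrum of the relativistic soliton of [2] at every frequency. Next, we replace the fitted decay law by an exact expansion. Finally, we prove that the counter-rotating quasinormal modes exist and compute their widths for every power of the interaction. The treatment is analytical throughout.

## The model and symmetries

We consider
$$
\mathcal L=\partial_\mu\phi^*\partial^\mu\phi-m^2|\phi|^2+\frac{\lambda}{\sigma+1}|\phi|^{2\sigma+2},\qquad \lambda,\sigma>0. \tag{1}
$$
The model of [2] has $\sigma=2$. For $0\le\omega<m$ we set
$$
\kappa=\sqrt{m^2-\omega^2},\quad h=1/\sigma,\quad y=\sigma\kappa x,\quad S=\operatorname{sech}^2y,\quad T=\tanh y .
$$
The soliton is $\phi=e^{-i\omega t}[(\sigma+1)\kappa^2/\lambda]^{h/2}f(y)$, where $f=\operatorname{sech}^hy$.

For a perturbation $\delta\phi=e^{-i\omega t}(e^{-i\gamma t}\eta+e^{i\gamma^*t}\xi^*)$ the linearized equations are
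$$
-\eta''-k^2\eta=S(A\eta+B\xi),\qquad -\xi''+\beta^2\xi=S(B\eta+A\xi). \tag{2}
$$
Here $A=(1+h)^2$, $B=1+h$, and
$$
k^2=\frac{(\gamma+\omega)^2-m^2}{\sigma^2\kappa^2},\qquad \beta^2=\frac{m^2-(\gamma-\omega)^2}{\sigma^2\kappa^2}. \tag{3}
$$
The system is invariant under parity, complex conjugation, and $(\gamma,\eta,\xi)\to(-\gamma,\xi,\eta)$. For real $\gamma$ we may therefore assume $\gamma\ge0$. Since $S$ decays exponentially, the solutions of (2) have the asymptotics of free solutions.

In terms of $u=\eta+\xi$ and $v=\eta-\xi$, eq. (2) reads
$$
(L_+-a)u=bv,\qquad (L_--a)v=bu, \tag{4}
$$
$$
L_\pm=-\partial_y^2+h^2-(A\pm B)S,\qquad a=\frac{\gamma^2}{\sigma^2\kappa^2},\qquad b=\frac{2\omega\gamma}{\sigma^2\kappa^2}.
$$

We use the standard spectrum of the Pöschl–Teller operator $-\partial_y^2-l(l+1)S$, $l>0$ [13]. Its eigenvalues are $-(l-j)^2$ for integers $0\le j<l$. They are simple and have parity $(-1)^j$. For non-integer $l$ there is no non-zero bounded solution at zero energy. The operators $L_+$ and $L_-$ correspond to $l=h+1$ and $l=h$. In particular, the modes with $\gamma=0$ are spanned by the translation $(u,v)=(f',0)$ and the $U(1)$ rotation $(0,f)$.

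## Soliton and localized excitations

**Theorem 1.** *Let $0\le\omega<m$.*

*(i) For every $\sigma>0$ there are no normalizable modes with real $|\gamma|>m-\omega$.*

*(ii) For $\sigma=2$ the only complex frequencies with normalizable modes are $0$ and $\pm i\gamma_{\rm dec}$, where $\gamma_{\rm dec}>0$. The decay mode is even and unique up to a factor. There is no non-zero bounded solution at $|\gamma|=m-\omega$.*

### Modes in the continuum

We use analyticity in $S$, in the spirit of [5,6]. For $\gamma\ge m+\omega$ neither channel has a decaying solution. For $m-\omega<\gamma<m+\omega$ we have $k,\beta>0$, and the solution decaying at $+\infty$ is unique up to a factor. For either choice $s\in\{0,1\}$ it can be written on $y>0$ as
$$
\begin{pmatrix}\eta\\ \xi\end{pmatrix}=T^s\operatorname{sech}^\beta y\sum_{n\ge0}\begin{pmatrix}\eta_n\\ \xi_n\end{pmatrix}S^n,\qquad \eta_0=0,\quad \xi_0\ne0 . \tag{5}
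$$
Indeed, the identity
$$
(T^s\operatorname{sech}^\nu y)''=[\nu^2-(\nu+s)(\nu+s+1)S]\,T^s\operatorname{sech}^\nu y
$$
turns (2) into
$$
p_{n+1}\eta_{n+1}=c_n\eta_n-B\xi_n,\qquad q_{n+1}\xi_{n+1}=c_n\xi_n-B\eta_n, \tag{6}
$$
where
$$
p_n=(\beta+2n)^2+k^2,\quad q_n=4n(n+\beta),\quad c_n=M_n(M_n+1)-A,\quad M_n=\beta+s+2n .
$$
The matrix of this recursion tends to the identity. Hence the series either terminates or has radius of convergence exactly one.

For $n\geq1$ put $\theta_n=q_n/p_n\in(0,1)$. The ratio $r_n=\eta_n/\xi_n$ obeys
$$
r_0=0,\qquad r_{n+1}=\theta_{n+1}\frac{c_nr_n-B}{c_n-Br_n}. \tag{7}
$$

Suppose that a normalizable mode exists. By uniqueness it has a definite parity $(-1)^s$. With this choice of $s$, the sum in (5) is an even analytic function of $y$ near zero, so it is analytic in $S$ at $S=1$. In the variable $S$, the only finite singular points of (2) are $0$ and $1$. The sum thus has no singularity on the unit circle, and it must terminate.

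If $N$ is the last index, eq. (6) requires
$$
c_N=\pm B,\qquad |\eta_N|=|\xi_N| .
$$
The first condition means $M_N\in\{h,h+1\}$. For $n<N$ we then have $0<M_n<h$ and $c_n<-B$. Consequently, (7) maps $[0,1)$ into itself at every step, and $|r_N|<1$. This contradicts the second condition and proves (i).

### Modes in the gap

From here to the end of the next section, $\sigma=2$. The continua of $L_\pm$ start at $1/4$. The bound states of $L_+$ are $f^3$ and $f'$, with eigenvalues $-2$ and $0$. The only bound state of $L_-$ is $f$. The dilatation mode $f_1=f/2+yf'$ satisfies
$$
L_+f_1=-f/2,\qquad L_-(y^2f)=-4f_1,\qquad \langle f,f_1\rangle=0 . \tag{8}
$$

Let $0<\gamma\le m-\omega$, so that $a>0$, $b\ge0$ and $a+b\le1/4$. On real functions, the quadratic form of (4) is
$$
\mathcal Q=\mathcal Q_0+\left(\tfrac14-a-b\right)\int(u^2+v^2)+b\int(u-v)^2,
$$
$$
\mathcal Q_0=\int\left(u'^2+v'^2-\tfrac{15}4Su^2-\tfrac34Sv^2\right).
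$$
Terms with a vanishing coefficient are omitted.

The form $\mathcal Q_0$ is strictly positive on non-zero bounded pairs that have square-integrable derivatives and are orthogonal to $(f^3,0)$, $(f',0)$ and $(0,f)$. Non-negativity follows from the Pöschl–Teller spectrum by a cutoff at large $|y|$. A pair giving equality would be a constrained minimizer. Its Lagrange multipliers vanish, because the constraints are eigenfunctions. It would therefore give a bounded zero-energy solution for $l=3/2$ or $l=1/2$, which does not exist.

Now consider
$$
\mathcal Y=\operatorname{span}\{(f^3,0),\ (f',0),\ (-2bf_1,f)\}.
$$
By (8), the map $(u,v)\mapsto(L_+u-bv,L_-v-bu)$ sends the third vector to $(0,2b^2f_1)$, which is orthogonal to $\mathcal Y$. It follows that $\mathcal Q\le-a\int(u^2+v^2)$ on $\mathcal Y$.

A non-zero bounded solution of (4) is $\mathcal Q$-orthogonal to itself and to $\mathcal Y$. Together with $\mathcal Y$ it would span a four-dimensional space on which $\mathcal Q\le0$. This space contains a non-zero pair satisfying the three orthogonality conditions, and for that pair $\mathcal Q\ge\mathcal Q_0>0$. Hence there is no such solution.

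### Complex frequencies

The instability itself is classical [14,15]. We include the short argument that counts the modes. Let $U_i=(u_i,v_i)$ be modes with $\operatorname{Im}\gamma_i>0$, and let $\mathcal H=\operatorname{diag}(L_+,L_-)$. We pair each equation (4) with the other mode and eliminate the term containing $\omega$. Since $\gamma_i^*\ne\gamma_j$, this gives
$$
4\kappa^2\langle U_i,\mathcal HU_j\rangle=-\gamma_i^*\gamma_j\langle U_i,U_j\rangle .
$$
For $U=\sum z_iU_i$ we obtain
$$
4\kappa^2\langle U,\mathcal HU\rangle=-\Big\|\sum z_i\gamma_iU_i\Big\|^2 .
$$
The operator $\mathcal H$ has one negative eigenvalue, so any two such modes are proportional. Choosing $U=0$ shows that their frequencies coincide. The symmetry $\gamma\to-\gamma^*$ then makes this frequency purely imaginary.

For existence, put $\gamma=2i\kappa\nu$ with $\nu>0$ and eliminate $v$:
$$
\left[L_++\nu^2+\frac{\omega^2}{\kappa^2}\,\nu^2(L_-+\nu^2)^{-1}\right]u=0 .
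$$
On even functions this self-adjoint operator depends continuously on $\nu$. Its essential spectrum lies above $1/4$, and it is positive for $\nu^2>2$. As $\nu\to0$, its expectation value on $f_1+\tau f$ tends to $-\tau\|f\|^2+O(\tau^2)$, which is negative for small $\tau>0$. Its lowest eigenvalue therefore crosses zero. Theorem 1 is proved.

## Decay rate near the conformal point

**Theorem 2.** *For $\sigma=2$ and $\omega\to m$,*
$$
\gamma_{\rm dec}=\frac{4\kappa^3}{\pi\omega^2}\left[1+\left(\frac1{12}+\frac{16\ln2}{\pi^2}\right)\frac{\kappa^2}{\omega^2}+O\!\left(\frac{\kappa^4}{\omega^4}\right)\right]. \tag{9}
$$

In particular,
$$
\gamma_{\rm dec}\sim\frac{8\sqrt2}{\pi\sqrt m}\,(m-\omega)^{3/2},
$$
so the limiting exponent is exactly $3/2$. At $\omega=0.99m$ the two displayed terms of (9) give $3.74\cdot10^{-3}m$, which is the numerical value reported in [2].

To derive (9), we work on even functions and normalize the scalar product so that $\|f\|=1$. In this sector $L_+$ is invertible. With $z=b^2$, eq. (4) becomes
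$$
[L_--a-z(L_+-a)^{-1}]v=0 .
$$
The simple zero eigenvalue of $L_-$ continues to an analytic eigenvalue $e(a,z)$ of this operator. By (8),
$$
L_+^{-1}f=-2f_1\perp f,\qquad f_2\equiv L_-^{-1}L_+^{-1}f=\tfrac12\left(y^2-\tfrac{\pi^2}4\right)f\perp f .
$$
Third-order perturbation theory gives
$$
e=-a-I_1az-I_2z^2-I_3z^3+O(|a^2z|+|az^2|+|z|^4), \tag{10}
$$
where
$$
I_1=4\|f_1\|^2=\frac{\pi^2}8,\qquad I_2=-2\langle f_2,f_1\rangle=\frac{\pi^2}4,
$$
$$
I_3=\langle f_2,L_+^{-1}f_2\rangle=\frac I4-\frac{\pi^4}{16},\qquad I=\langle y^2f,L_+^{-1}y^2f\rangle .
$$
Here and below we use $(\operatorname{sech}y)''=(1-2S)\operatorname{sech}y$, together with
$$
\int_0^\infty y^2\operatorname{sech}y\,dy=\frac{\pi^3}8,\qquad \int_0^\infty y^4\operatorname{sech}y\,dy=\frac{5\pi^5}{32}.
$$

It remains to find $I$. The equation $L_+u=0$ has the even solution $f\,(\cosh y-2\operatorname{sech}y)$ and the decaying solution $fT$, with unit Wronskian. Put $P(y)=\int_y^\infty y'\operatorname{sech}y'\,dy'$. The Green function built from these solutions, followed by integration by parts, gives
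$$
I=\frac4\pi\int_0^\infty y^2(1-2S)(y^2\operatorname{sech}y+2P)\,dy=\frac4\pi\left(\frac{5\pi^5}{48}+8\int_0^\infty yTP\,dy\right).
$$
For the last integral we use the Fourier representations
$$
yT=\frac\pi2\int_0^\infty(1-\cos ry)\frac{\cosh(\pi r/2)}{\sinh^2(\pi r/2)}\,dr,\qquad \int_{-\infty}^\infty P\cos ry\,dy=\frac{\pi^2\sinh(\pi r/2)}{2r\cosh^2(\pi r/2)} .
$$
They yield
$$
\int_0^\infty yTP\,dy=\frac{\pi^3}8\int_0^\infty\left[\left(\frac{\cosh\tau}{\sinh^2\tau}-\frac1{\tau^2}\right)+\left(\frac1{\tau^2}-\frac2{\tau\sinh2\tau}\right)\right]d\tau=\frac{\pi^3}4\ln2,
$$
since the two parentheses integrate to $0$ and $2\ln2$. Thus $I_3=\pi^4/24+2\pi^2\ln2$.

Physical parameters satisfy $a=\delta z$ with $\delta=\kappa^2/\omega^2$. The implicit function theorem, applied to $e(\delta z,z)/z$, gives the root
$$
z=-\frac\delta{I_2}\left[1+\left(\frac{I_3}{I_2^2}-\frac{I_1}{I_2}\right)\delta+O(\delta^2)\right]
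=-\frac{4\delta}{\pi^2}\left[1+\left(\frac16+\frac{32\ln2}{\pi^2}\right)\delta+O(\delta^2)\right].
$$
This root is negative, so by Theorem 1 it is the decay mode. The relation $\gamma_{\rm dec}=2\kappa^2\sqrt{-z}/\omega$ now gives (9).

Conformal symmetry enters through $\langle f,f_1\rangle=0$. This removes the term proportional to $z$ alone from (10) and so produces the exponent $3/2$.

## Long-lived vibrations

We return to arbitrary $\sigma>0$ and consider frequencies near the antiparticle threshold $m+\omega$. We use $\beta$ as the spectral parameter:
$$
\gamma=\omega+\sqrt{m^2-\sigma^2\kappa^2\beta^2},\qquad k=K+O(K^{-1}),\qquad K=\frac{\sqrt8\,m}{\sigma\kappa}. \tag{11}
$$
For large $K$, the function $k(\beta)$ is holomorphic on any fixed bounded region, and the estimate is uniform there.

A *quasinormal mode* is a non-zero solution of (2) with $\operatorname{Re}\beta>0$, square-integrable $\xi$, and outgoing $\eta$:
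$$
\eta=\mathcal A_\pm e^{ik|y|}+O(e^{-|y|}),\qquad y\to\pm\infty .
$$

Define $\ell>0$ by $\ell(\ell+1)=(1+h)^2$, so that $h<\ell<h+1$. For an integer $0\le j<\ell$, write $j=2N+s$ with $s\in\{0,1\}$, and put $\beta_j=\ell-j$. Let
$$
\chi_j=T^s\operatorname{sech}^{\beta_j}y\,(S^N+\text{lower powers of }S),\qquad \mathcal N_j=\int_{-\infty}^\infty\chi_j^2\,dy,
$$
be the $j$-th bound state of $H=-\partial_y^2-AS$ and its squared norm. For example,
$$
\mathcal N_0=\frac{\sqrt\pi\,\Gamma(\ell)}{\Gamma(\ell+\frac12)},\qquad \mathcal N_1=\frac{\mathcal N_0}{2(\ell-1)}.
$$

**Theorem 3.** *Fix $\sigma>0$ and an integer $0\le j<\ell$. For sufficiently small $\kappa/m$ there is exactly one quasinormal mode with $\beta$ near $\beta_j$. It has parity $(-1)^j$, and*
$$
\operatorname{Re}\gamma_j=2m-\frac{(1+\sigma^2\beta_j^2)\kappa^2}{2m}+O(\kappa^4/m^3), \tag{12}
$$
$$
\operatorname{Im}\gamma_j=-\frac{8D^2}{\mathcal N_j}\,m\,K^{2\ell-1}e^{-\pi K}\left[1+O(K^{-1})\right], \tag{13}
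$$
*where*
$$
D=\frac{2^{\ell+1}\sqrt\pi\,(1+h)\,\Gamma(\ell+\frac32)}{\Gamma(\ell-h+1)\,\Gamma(\ell+h+3)}. \tag{14}
$$
*For small enough $\kappa/m$, no other quasinormal modes lie in a given compact subset of $\operatorname{Re}\beta>0$.*

Radiation beyond all orders is usually found by matching near a complex singularity [16,17]. Here the recursion (6) gives it directly, with error bounds. We first construct a real decaying solution that misses the parity condition by an exponentially small amount. We then compute this defect and show that it determines the radiation of the true mode.

### An almost bound state

Let $\beta$ be real and lie in a small fixed interval around $\beta_j$. All estimates below are uniform there. We have
$$
c_n=(M_n-\ell)(M_n+\ell+1).
$$
Thus $c_N$ has a simple zero at $\beta_j$, while the other $c_n$ stay away from zero. Equation (7) gives $r_n=O(K^{-2})$ for $n\le N$.

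For $n>N$ put $g_n=B/c_n$. Then $0<g_n<1/2$ and $g_n=O(n^{-2})$. By (6), the inverse ratio $\rho_n=\xi_n/\eta_n$ obeys
$$
\rho_n=\frac{g_n+\theta_{n+1}\rho_{n+1}}{1+g_n\theta_{n+1}\rho_{n+1}}. \tag{15}
$$
As a function of $\rho_{n+1}$, the right-hand side maps $[0,1]$ into itself with Lipschitz constant at most one. It lies between $g_n$ and $g_n+\theta_{n+1}\rho_{n+1}$.

We solve (15) backwards from $\rho_L=0$. Replacing $L$ by $L+1$ changes the result by at most $g_L$. Hence the limit $L\to\infty$ exists and is continuous in $\beta$. It satisfies
$$
\rho_n\le\sum_{i\ge n}g_i=O(n^{-1}),\qquad 0\le\rho_n-g_n=O\!\left(\frac n{n^2+K^2}\right)=O(K^{-1}). \tag{16}
$$

The series (5) has these ratios for all $n>N$ precisely when
$$
c_N=Br_N+\theta_{N+1}\rho_{N+1}(c_Nr_N-B).
$$
The right-hand side is continuous in $\beta$ and is $O(K^{-2})$. The intermediate value theorem gives a root
$$
\beta_*=\beta_j+O(K^{-2}). \tag{17}
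$$

Denote the corresponding solution (5), normalized by $\xi_N=1$, by $(\eta_*,\xi_*)$. Its coefficients satisfy
$$
\eta_{N+1}=-\frac{B+O(K^{-4})}{p_{N+1}},\qquad \eta_{n+1}=\frac{c_n(1-g_n\rho_n)}{p_{n+1}}\,\eta_n\quad(n>N). \tag{18}
$$
Since
$$
\frac{c_n}{p_{n+1}}\le\frac{M_n(M_n+1)}{(\beta+2n+2)^2}=1+\frac{s-3/2}n+O(n^{-2}),
$$
we obtain $\eta_n=O(K^{-2}n^{s-3/2})$ and $\xi_n=O(K^{-2}n^{s-5/2})$ for $n>N$. For $n\le N$, the $\xi_n$ differ from the coefficients of $\chi_j$ by $O(K^{-2})$. Therefore
$$
\|\xi_*-\chi_j\|_{L^2(0,\infty)}=O(K^{-2}). \tag{19}
$$
The bound on $\xi_n$ also shows that $\xi_*$ obeys the parity condition exactly: $\xi_*'(0)=0$ if $s=0$, and $\xi_*(0)=0$ if $s=1$.

### The defect

The behavior of $\eta_*$ at the origin is fixed by
$$
\eta_\infty=\lim_{n\to\infty}n^{3/2-s}\eta_n .
$$
By (16), replacing $1-g_n\rho_n$ with $1-g_n^2$ in (18) changes this limit by a factor $1+O(K^{-1})$. The resulting product is explicit, because
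$$
c_n(1-g_n^2)=\frac{(M_n-h-1)(M_n-h)(M_n+h+1)(M_n+h+2)}{(M_n-\ell)(M_n+\ell+1)} .
$$
With $M=M_N$ and Pochhammer symbols,
$$
\frac{\prod_{i=1}^{L-1}c_{N+i}(1-g_{N+i}^2)}{\prod_{i=1}^{L}p_{N+i}}
=\frac{(M-h+1)_{2L-2}\,(M+h+3)_{2L-2}}{4^{2L-1}\left(1+\frac{M-\ell}2\right)_{L-1}\left(\frac{M+\ell+3}2\right)_{L-1}\left|\left(1+\frac{M-s+ik}2\right)_L\right|^2}.
$$
The duplication formula and the limit $L\to\infty$ give
$$
\eta_\infty=-B\,\frac{4^M\,\Gamma\!\left(1+\frac{M-\ell}2\right)\Gamma\!\left(\frac{M+\ell+3}2\right)}{\pi\,\Gamma(M-h+1)\Gamma(M+h+3)}\left|\Gamma\!\left(1+\frac{M-s+ik}2\right)\right|^2\left[1+O(K^{-1})\right]. \tag{20}
$$

As $y\to0^+$ we have $\sum n^{-1/2}S^n\sim\sqrt\pi/T$. Hence $\eta_*'(0)=-2\sqrt\pi\,\eta_\infty$ for $s=0$, and $\eta_*(0)=\sqrt\pi\,\eta_\infty$ for $s=1$.

Define $\mathcal A_*$ by requiring $\eta_*+\mathcal A_*e^{iky}$ to obey the parity condition. In both cases
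$$
|\mathcal A_*|=\sqrt\pi\,(2/k)^{1-s}|\eta_\infty| .
$$
By Stirling's formula, the squared modulus in (20) is $2\pi(k/2)^{1+M-s}e^{-\pi k/2}[1+O(k^{-1})]$. Using $M=\ell+O(K^{-2})$ and (11), we find
$$
|\mathcal A_*|=D\,K^\ell e^{-\pi K/2}\left[1+O(K^{-1})\right]. \tag{21}
$$

### The true mode

We now allow complex $\beta$ and work on the half-line with the parity condition at zero. The outgoing Green function of $-\partial_y^2-k^2$ is
$$
G(y,y')=\frac i{2k}\left[e^{ik|y-y'|}+(-1)^se^{ik(y+y')}\right].
$$
Put $w=\operatorname{sech}y$ and $\mathcal K=wGw$. For large $K$ we have $|\operatorname{Im}k|<1/2$. The operator $\mathcal K$ is then holomorphic in $\beta$, and its Hilbert–Schmidt norm is $O(K^{-1})$.

The quasinormal problem is equivalent to
$$
w\eta=B(1-A\mathcal K)^{-1}\mathcal Kw\xi,\qquad (H-V+\beta^2)\xi=0, \tag{22}
$$
where
$$
V=B^2w(1-A\mathcal K)^{-1}\mathcal Kw=O(K^{-1}).
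$$
On compact subsets of $\operatorname{Re}\beta>0$ that avoid the $\beta_j$ of the given parity, the operator $H-V+\beta^2$ is invertible for large $K$.

In a small disc around $\beta_j$, this operator has a simple holomorphic eigenvalue
$$
E(\beta)=\beta^2-\beta_j^2+O(K^{-1}).
$$
Its spectral projection $\Pi(\beta)$ is holomorphic and differs by $O(K^{-1})$ from the projection onto $\chi_j$. On the complementary subspace the inverse is uniformly bounded. By Rouché's theorem, $E$ has exactly one zero $\beta_r$ in the disc, and $|E(\beta)|\ge c|\beta-\beta_r|$ with $c>0$ independent of $K$. This proves the existence and uniqueness statements.

To compare the mode with the almost bound state, note that the definition of $\mathcal A_*$ gives
$$
\eta_*+\mathcal A_*e^{iky}=GS(A\eta_*+B\xi_*). \tag{23}
$$
Thus $(\eta_*,\xi_*)$ satisfies both equations (22) at $\beta_*$ up to errors $O(|\mathcal A_*|)$ in $L^2$. We apply $\Pi(\beta_*)$ and $1-\Pi(\beta_*)$ to the second equation and use (19). The result is
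$$
|\beta_r-\beta_*|+\|(1-\Pi(\beta_*))\xi_*\|=O(|\mathcal A_*|). \tag{24}
$$
Together with (17), this proves (12).

Normalize the true mode by $\xi_r=\Pi(\beta_r)\xi_*$. Cauchy's estimates bound the $\beta$-derivatives of $\Pi$, $\mathcal K$ and $k$ uniformly in $K$. Hence
$$
\|\xi_r-\xi_*\|+\|w(\eta_r-\eta_*)\|+|k_r-k_*|=O(|\mathcal A_*|). \tag{25}
$$
Both its outgoing amplitude $\mathcal A_r$ and, by (23), the number $\mathcal A_*$ are given by
$$
\mathcal A=\frac i{2k}\int_0^\infty\left[e^{-iky}+(-1)^se^{iky}\right]S(A\eta+B\xi)\,dy ,
$$
evaluated on the respective solution. Because of the factor $1/k$, eq. (25) implies the relative estimate
$$
\mathcal A_r=\mathcal A_*\left[1+O(K^{-1})\right]. \tag{26}
$$

### The width

Equations (2) and (3) give the flux identity
$$
\operatorname{Im}(\bar\eta_r\eta_r'+\bar\xi_r\xi_r')\Big|_{y=R}=-\frac{2\operatorname{Im}\gamma_j}{\sigma^2\kappa^2}\int_0^R\left[(\operatorname{Re}\gamma_j+\omega)|\eta_r|^2+(\operatorname{Re}\gamma_j-\omega)|\xi_r|^2\right]dy .
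$$
The right-hand sides of (2) are $w$ times functions uniformly bounded in $L^2$. The free Green functions therefore give
$$
\eta_r=\mathcal A_re^{ik_ry}+O(K^{-1}e^{-y}),\qquad \eta_r'=ik_r\mathcal A_re^{ik_ry}+O(e^{-y}),\qquad |\xi_r|+|\xi_r'|=O(e^{-cy}),
$$
for some fixed $c>0$. Since $k_*$ is real, $\operatorname{Im}k_r$ is exponentially small by (25).

Take $R=K^2$, so that the decaying tails are negligible compared with $|\mathcal A_r|^2$. Up to factors $1+O(K^{-1})$, the flux equals $K|\mathcal A_r|^2$ and the integral equals $m\mathcal N_j/2$. Using $\sigma^2\kappa^2=8m^2/K^2$, we obtain
$$
\operatorname{Im}\gamma_j=-\frac{8m|\mathcal A_r|^2}{K\mathcal N_j}\left[1+O(K^{-1})\right].
$$
Equations (21) and (26) now give (13). Theorem 3 is proved.

### The conformal power

For $\sigma=2$ we have $\ell=(\sqrt{10}-1)/2$, so Theorem 3 gives one even and one odd mode. Their damping rates are
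$$
-\operatorname{Im}\gamma_j\sim C_j\,m\left(\frac{\sqrt2\,m}\kappa\right)^{\sqrt{10}-2}\exp\left(-\frac{\sqrt2\,\pi m}\kappa\right), \tag{27}
$$
with $C_0=8D^2/\mathcal N_0\approx7.8$ and $C_1=(\sqrt{10}-3)\,C_0\approx1.3$.

First-order perturbation theory in the channel coupling does not give these constants, although the widths are exponentially small. For $j=0$, the golden rule with plane waves gives the amplitude $(B/2k)\int S\chi_0e^{iky}dy$. This amounts to replacing $D$ by $\pi B/\Gamma(\ell+2)$, which at $\sigma=2$ overestimates the width by a factor of about $2.6$.

## Outlook

We have shown that the relativistic $|\phi|^6$ soliton has no normalizable vibrational modes at any frequency. Its only growing mode has the rate (9) near the conformal point.

Long-lived vibrations nevertheless persist as the symmetry is restored. They describe an antiparticle bound to the soliton. Their frequency, close to $2m$, lies outside the non-relativistic theory, so there is no conflict with its trivial spectrum. By (9) and (27), their damping is exponentially slower than the growth of the instability. In the linear approximation they are therefore essentially undamped over the lifetime of the soliton.

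Theorem 3 also covers $\sigma<2$, where small Q-balls are stable [15], including the pure quartic model. Our derivation uses the pure power form of the interaction. For mixed potentials the complex singularities of the profile are different, and we do not claim that the prefactor (14) applies to them. The planar solitons of [3] and the non-linear damping of the vibrations remain open problems.

## References

[1] M. O. de Kok and J. W. van Holten, Nucl. Phys. B **803** (2008) 363.

[2] Yu. Galushkina, E. Kim, E. Nugaev and Ya. Shnir, arXiv:2506.23772.

[3] Yu. Galushkina, E. Kim, E. Nugaev and Ya. Shnir, arXiv:2507.10152.

[4] M. I. Weinstein, SIAM J. Math. Anal. **16** (1985) 472.

[5] G. Perelman, Ann. Henri Poincaré **2** (2001) 605.

[6] J. Krieger and W. Schlag, J. Amer. Math. Soc. **19** (2006) 815.

[7] S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, SIAM J. Math. Anal. **39** (2007) 1070.

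[8] Z. Li, *Mode stability for self-similar blowup of slightly supercritical NLS: II. High-energy spectrum*, preprint (2025).

[9] C. Collot, P. Germain and E. Pacherie, arXiv:2503.02957.

[10] T. Kim, arXiv:2610.26111.

[11] D. Ciurla, P. Dorey, T. Romańczukiewicz and Ya. Shnir, *Perturbations of Q-balls: from spectral structure to radiation pressure*, JHEP (2024).

[12] J. Evslin, H. Liu, T. Romańczukiewicz, Ya. Shnir, A. Wereszczyński and P. Ziobro, arXiv:2604.07713.

[13] L. D. Landau and E. M. Lifshitz, *Quantum Mechanics*, problems to §§23 and 25.

[14] J. Shatah and W. Strauss, Commun. Math. Phys. **100** (1985) 173.

[15] M. Grillakis, J. Shatah and W. Strauss, J. Funct. Anal. **74** (1987) 160; **94** (1990) 308.

[16] V. L. Pokrovskii and I. M. Khalatnikov, Sov. Phys. JETP **13** (1961) 1207.

[17] H. Segur and M. D. Kruskal, Phys. Rev. Lett. **58** (1987) 747.
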